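\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\wt}{\widetilde}

\title{\bfseries Point-pushing actions for closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
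The braid group of a compact manifold $M$ of dimension $d\geq 3$ acts, up to homotopy, on the complement of $k$ points in $M$. Palmer and Tillmann computed this action when $M$ has non-empty boundary. We compute it for every compact $M$ and show that it is a homotopy invariant. We also characterise its image and determine its kernel. For closed $M$ the kernel is independent of $k$ and contains the Gottlieb group of $M$. The two groups agree for $3$-manifolds and for aspherical manifolds, but we construct closed manifolds for which they differ, in dimension $6$ and in every dimension at least $16$.
\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, smooth manifold of dimension $d\geq 3$. It may be closed, and it need not be orientable. For $k\geq 1$, write $C_k(\mathring M)$ for the space of $k$-element subsets $z$ of its interior. The complements $M\smallsetminus z$ form a bundle over this space, whose monodromy is the \emph{point-pushing action}
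\begin{equation}\label{eq:push}
\push\colon \pi_1(C_k(\mathring M),z)\longrightarrow \pi_0(\hAut(M\smallsetminus z\,|\,\partial M)).
\end{equation}
The target is the group of homotopy automorphisms relative to the boundary. Our first goal is to compute \eqref{eq:push} with no further hypothesis on $M$. Our second is to find its kernel.

Point-pushing on surfaces goes back to Birman \cite{Bir}. For $3$-manifolds, Banks \cite{Ban} found the kernel of the point-pushing map to the mapping class group. The closest earlier work is that of Palmer and Tillmann \cite{PT}. For $\partial M\neq\varnothing$ they give formulas for \eqref{eq:push} up to based homotopy \cite[Propositions 5.1, 6.2 and 6.3]{PT}. These rest on the splitting $M\smallsetminus z\simeq M\vee\bigvee^k S^{d-1}$, which fails for closed manifolds.

Palmer and Tillmann also study the maps
\[
p_k\colon \pi_1(C_k(\mathring M),z)\longrightarrow\pi_0(\mathrm{Cat}(M,z)),\qquad \mathrm{Cat}\in\{\mathrm{Diff},\mathrm{Homeo},\hAut\},
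\]
and prove that $\ker(p_k)$ is a diagonal copy of $\ker(p_1)$ \cite[Proposition 8.2]{PT}. For $\mathrm{Cat}=\hAut$, the group $\ker(p_1)$ is the \emph{Gottlieb group} $G(M)\subseteq\pi_1(M)$, which consists of the loops traced by a point during a homotopy from $\id_M$ to itself \cite{Got}. A homotopy of the pair $(M,z)$ need not preserve $M\smallsetminus z$, and a homotopy of $M\smallsetminus z$ need not extend over $M$. So their result does not identify the kernel of \eqref{eq:push} for closed $M$, and we will see that the answer is different.

\paragraph{Outline and results.}
Write $\pi=\pi_1(M)$ and let $w\colon\pi\to\{\pm1\}$ be the orientation character. A point-pushing map comes with a homotopy to the inclusion once the punctures are filled in. In Section \ref{s:monodromy} we classify all self-maps of $M\smallsetminus z$ equipped with such a homotopy. They form the monoid of $k\times k$ matrices over $\Z\pi$ whose $w$-twisted augmentation fixes the vector $(1,\ldots,1)$, and braids act by monomial matrices (Theorem \ref{t:classification}). It follows that \eqref{eq:push} depends only on the homotopy type of $(M,\partial M)$ (Corollary \ref{c:invariance}).

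In Section \ref{s:formulas} we deduce a cell-by-cell formula for the action of any braid (Theorem \ref{t:formula}). For one puncture its coefficients are Fox derivatives. The formula covers closed manifolds, and for manifolds with boundary it holds relative to the whole boundary.

In Section \ref{s:kernel} we characterise point-pushing maps among all self-maps (Theorem \ref{t:image}). We then prove that, for closed $M$ and every $k$, the kernel of \eqref{eq:push} is the diagonal copy of
\[
K(M)=\ker(w)\cap\operatorname{im}\bigl(\pi_1(\mathrm{Map}(M\smallsetminus\mathrm{pt},M),\mathrm{incl})\longrightarrow\pi\bigr),
\]
where the arrow is evaluation at a point (Theorem \ref{t:kernel}).

One has $G(M)\subseteq K(M)$, and it is natural to expect equality. Section \ref{s:gottlieb} shows that equality holds for $3$-manifolds, for aspherical manifolds and when $\chi(M)\neq0$ (Proposition \ref{p:equality}), but fails in general (Theorem \ref{t:examples}). It fails for a closed $6$-manifold. In each dimension $d\geq16$ it fails for a closed orientable manifold on which all the maps $p_k$ are injective, while \eqref{eq:push} is never injective. We do not know whether it can fail for $d=4,5$ or $7\leq d\leq 15$.

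\section{Monodromy over the manifold}\label{s:monodromy}

\begin{notation}
Choose disjoint discs $D_1,\ldots,D_k$ centred at the points of $z$. We replace $M\smallsetminus z$ by its deformation retract $X=M\smallsetminus\bigcup\mathring D_i$, with inclusion $\iota\colon X\to M$. All homotopies are relative to $\partial M$.

Regard $\pi$ as the deck group of the universal cover $\wt M$, put $\Lambda=\Z\pi$, and orient $\wt M$. A tilde denotes a preimage in $\wt M$. Since $d\geq3$, the space $\wt X$ is simply connected, and the Hurewicz theorem gives
\[
P:=\pi_d(\wt M,\wt X)\cong H_d(\wt M,\wt X).
\]
This abelian group has a basis $\{e_y\}_{y\in\wt z}$, where $e_y$ is the oriented disc $D_y$ around $y$. Write $s_y=\partial e_y\in\pi_{d-1}(\wt X)$. We have $a\cdot e_y=w(a)e_{ay}$ for $a\in\pi$, so $P$ is a free $\Lambda$-module of rank $k$.

The group $\bar P=\Z^w\otimes_\Lambda P=H_d(M,X;\Z^w)$ has a basis $\bar e_1,\ldots,\bar e_k$, and the fundamental class of $M$ maps to $\omega=\bar e_1+\cdots+\bar e_k$. For a homomorphism $\phi$ of $\Lambda$-modules we write $\bar\phi=\Z^w\otimes_\Lambda\phi$.
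\end{notation}

A braid lifts to a motion of $\wt z$, and so determines a $\pi$-equivariant permutation of $\wt z$. This identifies $\pi_1(C_k(\mathring M),z)$ with the group of all such permutations; it is the usual isomorphism with $\pi^k\rtimes\Sigma_k$ for $d\geq 3$ (see \cite[\S4]{PT}). A central element $g\in\pi$ gives the \emph{diagonal} braid $\Delta(g)\colon y\mapsto gy$.

Given a braid $\gamma$, choose an isotopy $\varphi_t$ of $M$ that starts at the identity, carries $z$ along $\gamma$, and ends at a diffeomorphism permuting the discs $D_i$. Then $\push_\gamma=\varphi_1|_X$ represents the image of $\gamma$ under \eqref{eq:push}.

It is convenient to allow two manifolds. Let $u\colon(M,\partial M)\to(M',\partial M')$ be a homotopy equivalence of compact $d$-manifolds, and define $z',X',P',\omega'$ for $M'$ as above. Fix a lift $\wt u$, use it to identify the deck groups, and orient $\wt M'$ so that $u$ preserves the twisted fundamental class.

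\begin{defn}
A \emph{compression} of $u$ is a map $f\colon X\to X'$ together with a homotopy $h$ in $M'$ from $u|_X$ to $f$. Let $\mathcal E(u)$ be the set of homotopy classes of compressions.

Extend $h$ to a homotopy of maps $M\to M'$ from $u$ to a map of pairs $F\colon(M,X)\to(M',X')$. Lifting this homotopy from $\wt u$ gives equivariant maps $\wt F$ and $\wt f$. Define
\[
\Phi(f,h)=\wt F_*\colon P\longrightarrow P'.
\]
\end{defn}

The class $\Phi(f,h)(e_y)$ is represented by the disc $\wt u(D_y)\cup\wt h(\partial D_y\times[0,1])$. So it does not depend on the extension, and
\begin{equation}\label{eq:boundary}
\partial\,\Phi(f,h)(e_y)=\wt f_*(s_y).
\end{equation}
Composing the extended homotopies makes $\mathcal E(\id_M)$ a monoid, on which $\Phi$ is multiplicative.

\begin{thm}\label{t:classification}
The map $\Phi$ is a bijection
\[
\mathcal E(u)\xrightarrow{\ \cong\ }\{\phi\in\Hom_\Lambda(P,P')\mid\bar\phi(\omega)=\omega'\}.
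\]
For $u=\id_M$ it is an isomorphism of monoids, and it sends the compression $(\push_\gamma,\varphi_t|_X)$ to the automorphism $e_y\mapsto e_{\gamma y}$.
\end{thm}

We use the following case of obstruction theory \cite[Chapter VI]{Whi}. Consider a fibration with $(n-1)$-connected fibre $T$, where $n\geq2$, and a map to its base from a relative CW-complex $(Q,A)$ of dimension at most $n$. Every lift on $A$ extends to $Q$. The primary difference from a fixed extension is a bijection from the vertical homotopy classes of extensions to $H^n(Q,A;\pi_n(T))$, with local coefficients. Treating the avoidance of a submanifold as a lifting problem is a familiar idea; compare \cite{KW}.

\begin{proof}[Proof of Theorem \ref{t:classification}]
Choose a handle decomposition of $M$ relative to $\partial M$ whose $d$-handles are exactly the discs $D_i$. Then $X$ deformation retracts onto a \emph{spine} $Q$, obtained from $\partial M$ by attaching cells of dimension at most $d-1$.

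Replace $X'\to M'$ by its path fibration. The fibre is $(d-2)$-connected, and its $(d-1)$-st homotopy group is the local system $P'$. Compressions are precisely lifts of $u|_X$ that extend the constant lift on $\partial M$. Hence a compression $(f_0,h_0)$ exists, and the primary difference from it is a bijection
\[
\delta\colon\mathcal E(u)\longrightarrow H^{d-1}(X,\partial M;P').
\]
The pulled-back fibration is trivial over the disc $D_y$. A lift on $\partial D_y$ therefore gives an element of $\pi_{d-1}$ of the fibre, and this element is $\Phi(f,h)(e_y)$. It follows that
\begin{equation}\label{eq:difference}
\Phi(f,h)(e_y)-\Phi(f_0,h_0)(e_y)=\langle\delta(f,h),\partial D_y\rangle .
\end{equation}
In other words, $\Phi(f,h)-\Phi(f_0,h_0)$ is the image of $\delta(f,h)$ under the middle map of the exact sequence
\[
H^{d-1}(M,\partial M;P')\to H^{d-1}(X,\partial M;P')\to H^d(M,X;P')\to H^d(M,\partial M;P'),
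\]
whose third term is $\Hom_\Lambda(P,P')$.

By Poincar\'e duality the first term is $H_1(M;\Z^w\otimes P')$. This vanishes, because $\Z^w\otimes P'$ is a free $\Lambda$-module and $H_1(\wt M)=0$. Evaluation on the fundamental class identifies the last term with $\bar P'$, and the last map with $\phi\mapsto\bar\phi(\omega)$. Thus $\Phi$ is injective, with image the coset
\[
\Phi(f_0,h_0)+\{\phi\mid\bar\phi(\omega)=0\}.
\]
The map $F_0$ extending $f_0$ is homotopic to $u$, so it preserves the fundamental class. Hence $\Phi(f_0,h_0)$ takes $\omega$ to $\omega'$, and the coset is the stated set.

Finally, $\wt\varphi_1$ is isotopic to the identity, so it preserves the orientation of $\wt M$. It takes $D_y$ to $D_{\gamma y}$, and therefore takes $e_y$ to $e_{\gamma y}$.
\end{proof}

\begin{coro}\label{c:invariance}
Let $u\colon(M,\partial M)\to(M',\partial M')$ be a homotopy equivalence, and let $b\colon\wt z\to\wt z'$ be an equivariant bijection. There is a homotopy equivalence $f\colon X\to X'$, homotopic in $M'$ to $u|_X$, such that
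\[
f\circ\push_\gamma\simeq\push_{b\gamma b^{-1}}\circ f\qquad\text{for every braid }\gamma .
\]
\end{coro}

\begin{proof}
Take the compression $(f,h)$ with $\Phi(f,h)(e_y)=e_{by}$. The map $f$ is an isomorphism on $\pi_1$. The homology of $(\wt M,\wt X)$ is concentrated in degree $d$, so the five lemma shows that $\wt f$ is a homology isomorphism. Thus $f$ is a homotopy equivalence. Each of the two composites underlies a compression of $u$ with invariant $e_y\mapsto e_{b\gamma y}$, so they are homotopic.
\end{proof}

The bundle itself is not a homotopy invariant. For $k=1$ its total space is the ordered configuration space of two points, which distinguishes the homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$ \cite{LS}.

\section{Formulas for point-pushing actions}\label{s:formulas}

Keep the handle decomposition and the spine $Q$ from the proof of Theorem \ref{t:classification}. In the dual handle decomposition, the $0$- and $1$-handles give a connected graph $\Gamma\subset M$ with vertex set $z$, whose fundamental group surjects onto $\pi$. So $\wt\Gamma$ is a connected graph with vertex set $\wt z$. It has one edge $\tau^*$ crossing each $(d-1)$-cell $\tau$ of $(\wt Q,\partial\wt M)$.

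Orient the edges of $\Gamma$. Orient each $\tau$ so that the direction of $\tau^*$, followed by the orientation of $\tau$, gives the orientation of $\wt M$. For $v\in\wt z$, the sphere $\partial D_v$ is then represented by the relative cellular cycle
\begin{equation}\label{eq:sphere}
\sum_{\tau^*\text{ starts at }v}\tau\;-\sum_{\tau^*\text{ ends at }v}\tau .
\end{equation}

Given a braid $\gamma$, choose edge paths $p_y$ in $\wt\Gamma$ from $y$ to $\gamma y$, with $p_{ay}=ap_y$ for $a\in\pi$. Let $\langle\tau,p_y\rangle$ be the signed number of times that $p_y$ traverses $\tau^*$. For fixed $\tau$ it is non-zero for only finitely many $y$.

To \emph{add} an element $x\in\pi_{d-1}(\wt X)$ to a cell $\tau$ means to pinch off a sphere from $\tau$ and map it by $x$. No basepoints are needed, since $\wt X$ is simply connected.

\begin{thm}\label{t:formula}
The restriction of $\push_\gamma$ to $Q$ is homotopic, relative to $\partial M$, to the following map. It is the inclusion on $\partial M$ and on all cells of dimension at most $d-2$, and its lift is given on the $(d-1)$-cells by
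\[
\tau\longmapsto\tau+\sum_{y\in\wt z}\langle\tau,p_y\rangle\,s_{\gamma y}.
\]
\end{thm}

\begin{proof}
Put $c(\tau)=\sum_y\langle\tau,p_y\rangle e_{\gamma y}\in P$. A deck transformation $a$ multiplies our orientations of both the cells and the discs by $w(a)$, so $c$ is a $\Lambda$-linear cellular cochain. Modify the constant compression of $\id_M$ by $c$. The resulting compression $(f,h)$ has difference class $[c]$, and $\wt f$ adds $\partial c(\tau)$ to each cell $\tau$. Thus $f$ is the map in the statement.

The path $p_y$ has boundary $\gamma y-y$. So the pairing of $p_y$ with the cycle \eqref{eq:sphere} is the coefficient of $v$ in $y-\gamma y$. Equation \eqref{eq:difference} now gives
\[
\Phi(f,h)(e_v)=e_v+(e_{\gamma v}-e_v)=e_{\gamma v}.
\]
By Theorem \ref{t:classification}, $f$ is homotopic to $\push_\gamma$.
\end{proof}

\begin{eg}[One puncture]
Let $k=1$ and fix $y_0\in\wt z$. Let $\tau_1^*,\ldots,\tau_r^*$ be the edges starting at $y_0$, and let $\tau_j^*$ end at $x_jy_0$. The elements $x_j$ generate $\pi$. Consider the braid that takes $y_0$ to $\alpha y_0$, and write $\alpha$ as a word $W$ in the $x_j$.

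As a chain, the path spelling $W$ is $\sum_j(\partial W/\partial x_j)\tau_j^*$, where $\partial W/\partial x_j\in\Lambda$ is the Fox derivative. With the involution $\bar a=w(a)a^{-1}$ of $\Lambda$, the formula becomes
\[
\tau_j\longmapsto\tau_j+\overline{\partial W/\partial x_j}\cdot s_{\alpha y_0}.
\]

For instance, let $M$ be the closed manifold $\sharp^r(S^1\times S^{d-1})$. Then $X$ is equivalent to a wedge of $r$ circles and $r$ spheres $\tau_j$, and $s_{y_0}=\sum_j(1-x_j^{-1})\tau_j$. Pushing along $x_i$ fixes every summand except $\tau_i$, and
\[
\tau_i\longmapsto\tau_i+x_i\sum_j(1-x_j^{-1})\tau_j .
\]
For $r=1$ this is $\tau_1\mapsto x_1\tau_1$. That map is freely homotopic to the identity, as one also sees by rotating the circle factor.
\end{eg}

\begin{rmk}
When $\partial M\neq\varnothing$, Theorem \ref{t:formula} refines the description in \cite[\S\S5--6]{PT} from based homotopy to homotopy relative to $\partial M$. For any $M$, precomposition turns it into a formula for the monodromy on the fibres $\mathrm{Map}(M\smallsetminus z,Y)$ of configuration-mapping spaces.
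\end{rmk}

\section{The image and the kernel of the point-pushing map}\label{s:kernel}

\begin{thm}\label{t:image}
Let $f\colon X\to X$ be a map fixing $\partial M$, and let $\gamma$ be a braid. Then $f\simeq\push_\gamma$ if and only if there is a homotopy $h$ from $\iota$ to $\iota f$ for which the resulting lift $\wt f$ satisfies
\[
\wt f_*(s_y)=s_{\gamma y}\in\pi_{d-1}(\wt X)\qquad\text{for all }y\in\wt z .
\]
\end{thm}

Let $Y\subseteq M$ be a connected subspace whose inclusion is an isomorphism on $\pi_1$. A homotopy from this inclusion to itself lifts to a homotopy from the inclusion $\wt Y\to\wt M$ to its composite with a deck transformation $g$. We call $g$ the \emph{trace}; it is the class of the loop followed by a point. The lifted homotopy is equivariant, so $g$ is central. The traces form the \emph{evaluation subgroup} of the inclusion \cite{WK}.

\begin{defn}
Let $M$ be closed and put $X_1=M\smallsetminus\mathring D_1$. Define $K(M)\subseteq\pi$ to be the group of those traces $g$ of self-homotopies of $X_1\hookrightarrow M$ that satisfy $w(g)=1$.
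\end{defn}

\begin{thm}\label{t:kernel}
If $M$ is closed, the kernel of \eqref{eq:push} is $\Delta(K(M))$ for every $k\geq1$. If $\partial M\neq\varnothing$, the kernel is trivial.
\end{thm}

The second statement can also be read off from the formulas of \cite{PT}. Both proofs use two observations.

First, the kernel of $\partial\colon P\to\pi_{d-1}(\wt X)$ is the image of $\pi_d(\wt M)$, which lies in the image of $H_d(\wt M)$. It is therefore zero unless $M$ is closed and $\pi$ is finite. In that case its elements are multiples of
\[
\sigma=\sum_{y\in\wt z}e_y,
\]
and the image of $\sigma$ in $\bar P$ is $|\pi|\,\omega$.

Second, if $M$ is closed, choosing a disc that contains all the $D_i$ gives a splitting
\begin{equation}\label{eq:wedge}
X\simeq X_1\vee\partial D_2\vee\cdots\vee\partial D_k,
\end{equation}
which is compatible up to homotopy with the inclusions into $M$.

\begin{proof}[Proof of Theorem \ref{t:image}]
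If $f\simeq\push_\gamma$, take $h$ to be the pushing isotopy followed by this homotopy.

Conversely, suppose that $h$ is given. By \eqref{eq:boundary}, each element $\Phi(f,h)(e_y)-e_{\gamma y}$ lies in $\ker(\partial)$. If this kernel is zero, Theorem \ref{t:classification} finishes the proof. So assume that $M$ is closed and $\pi$ is finite.

Let $y_j\in\wt z$ lie over the centre of $D_j$. For $j\geq2$, choose $\beta_j\in\pi_d(\wt M)$ mapping to $\Phi(f,h)(e_{y_j})-e_{\gamma y_j}$. The inclusion of $\partial D_j$ in $M$ is nullhomotopic, so its based self-homotopies are classified by $\pi_d(M)$. By \eqref{eq:wedge}, there is a based self-homotopy of $\iota$ that is constant on $X_1$ and is given by $-\beta_j$ on $\partial D_j$. Insert it before $h$. This does not change $\wt f$, and afterwards
\[
\Phi(f,h)(e_{y_j})=e_{\gamma y_j}\quad(j\geq2),\qquad \Phi(f,h)(e_{y_1})=e_{\gamma y_1}+m\sigma
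\]
for some integer $m$. The induced map on $\bar P$ takes $\omega$ to $(1+m|\pi|)\omega$. It also fixes $\omega$, so $m=0$. Theorem \ref{t:classification} now gives $f\simeq\push_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kernel}]
Apply Theorem \ref{t:image} with $f=\id_X$. Then $h$ is a self-homotopy of $\iota$, and $\wt f$ is its trace $g$. So $\gamma$ lies in the kernel if and only if there is such a trace $g$ with
\begin{equation}\label{eq:kernel}
s_{\gamma y}=w(g)s_{gy}\qquad\text{for all }y\in\wt z.
\end{equation}
If $\partial M\neq\varnothing$, then $g=1$ because $h$ is constant on $\partial M$. The $s_y$ are linearly independent in this case, so $\gamma=1$.

Now let $M$ be closed. The inclusion $X\subseteq X_1$ and the splitting \eqref{eq:wedge} show that $X$ and $X_1$ have the same traces. Hence $\Delta(K(M))$ lies in the kernel.

Conversely, suppose that \eqref{eq:kernel} holds. If $e_{\gamma y}=w(g)e_{gy}$ for all $y$, then $w(g)=1$ and $\gamma=\Delta(g)$, as required. Otherwise $\pi$ is finite and, for some $y$,
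\[
e_{\gamma y}-w(g)e_{gy}=m\sigma\qquad\text{with }m\neq0 .
\]
The left side involves at most two basis elements, so $|\wt z|\leq2$. Summing coefficients gives $1-w(g)=m|\wt z|$, so $w(g)=-1$. Thus $\pi=\{1,g\}$, $k=1$ and $\gamma y\neq gy$. This forces $\gamma=1$, which also lies in $\Delta(K(M))$.
\end{proof}

\section{Comparison with the Gottlieb group}\label{s:gottlieb}

In this section $M$ is closed. The Gottlieb group $G(M)$ consists of the traces of self-homotopies of $\id_M$. Such a trace is properly homotopic to the identity of $\wt M$, so it preserves the orientation. Writing $Z(\pi)$ for the centre, we obtain
\[
G(M)\subseteq K(M)\subseteq Z(\pi)\cap\ker(w).
\]

\begin{prop}\label{p:equality}
We have $K(M)=G(M)$ in each of the following cases.
\begin{itemize}
\item[(a)] $\chi(M)\neq0$. Here $K(M)$ is trivial, so \eqref{eq:push} is injective for all $k$.
\item[(b)] $\Z^w\otimes_\Lambda\pi_d(M)=0$. In particular, $K(M)=Z(\pi)$ if $M$ is aspherical.
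\item[(c)] $d=3$. Here $K(M)=Z(\pi)\cap\ker(w)$.
\end{itemize}
\end{prop}

\begin{thm}\label{t:examples}
The groups $K(M)$ and $G(M)$ differ in general.
\begin{itemize}
\item[(a)] There is a closed smooth $6$-manifold with $K(M)\neq G(M)$.
\item[(b)] For every $d\geq16$ there is a closed orientable smooth $d$-manifold with $G(M)=1$ and $K(M)\cong\Z/2$.
\end{itemize}
\end{thm}

For the manifolds in (b), \cite[Proposition 8.2]{PT} shows that $p_k$ is injective for every $k$ in all three categories. By Theorem \ref{t:kernel}, the kernel of \eqref{eq:push} nevertheless has order two.

\subsection{Cases of equality}

\begin{proof}[Proof of Proposition \ref{p:equality}]
(a) We adapt Stallings' proof \cite{Sta} of Gottlieb's theorem that $G(M)=1$ when $\chi(M)\neq0$. Take $k=1$, so that $M\simeq Q\cup e^d$, and let $g\in K(M)$. By homotopy extension, $\id_{\wt M}$ is equivariantly homotopic to a cellular map $F$ that equals $g$ on $\wt Q$.

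The chain map $F_\sharp-g_\sharp$ vanishes below degree $d$, so it takes the top cell to a $d$-cycle. If $\pi$ is infinite, this cycle is zero. If $\pi$ is finite, it is some multiple $m\sigma$ of the fundamental cycle, and then $(F_\sharp-g_\sharp)\sigma=m|\pi|\sigma$. Both $F$ and $g$ have degree one, so $m=0$.

Thus multiplication by $g$ is chain homotopic to the identity on a finite free $\Lambda$-complex of Euler characteristic $\chi(M)$. Taking Hattori--Stallings traces gives $\chi(M)[g]=\chi(M)[1]$ in the free abelian group on the conjugacy classes of $\pi$. Hence $g=1$.

(b) An element of $K(M)$ is the trace of a map $(X_1\times S^1)\cup(M\times\{1\})\to M$. The obstruction to extending it over $M\times S^1$, after changing it on $d$-cells, lies in
\[
H^{d+1}(M\times S^1,M\times\{1\};\pi_d(M))\cong H^d(M;\pi_d(M))\cong\Z^w\otimes_\Lambda\pi_d(M)=0 .
\]
Such changes do not affect the trace. For aspherical $M$, Gottlieb proved that $G(M)=Z(\pi)$ \cite{Got}.

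(c) Let $1\neq g\in Z(\pi)\cap\ker(w)$. We show that $g\in G(M)$. Let $M^+$ be the cover with fundamental group $\ker(w)$. This group has non-trivial centre, so it is not a non-trivial free product. By prime decomposition, the sphere theorem and geometrisation, $M^+$ is aspherical, a spherical space form, or $S^2\times S^1$.

In the first case $G(M)=Z(\pi)$ by \cite{Got}. In the second, $M=M^+$, and $G(M)=Z(\pi)$ by Oprea's theorem on free quotients of odd-dimensional spheres \cite{Opr}. In the third, $M$ is an $S^2$-bundle over $S^1$ or is $\R P^2\times S^1$ \cite{Sco}. For each of these, $\ker(w)$ is generated by the orbit of a circle action.
\end{proof}

\subsection{Sphere bundles over manifolds with a circle action}

Both examples come from one construction. Let $B$ be a closed connected manifold with a circle action $\mu\colon B\times S^1\to B$, and let $g\in\pi_1(B)$ be the class of an orbit. Put $Y=B\times S^1$, with projection $\pr\colon Y\to B$. For an oriented Euclidean bundle $V\to B$ of rank $m\geq2$, let
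\[
p\colon M=S(V\oplus\R)\longrightarrow B
\]
be the sphere bundle, and let $N\colon B\to M$ be its north pole section. We identify $\pi_1(M)$ with $\pi_1(B)$.

\begin{lem}\label{l:bundle}
If $\mu^*V$ and $\pr^*V$ are isomorphic over the complement of an open disc in $Y$, then $g\in K(M)$.
\end{lem}

\begin{proof}
We may take the disc to be $\mathring D\times\mathring J$, where $D\subset B$ is a disc and $J\subset S^1\smallsetminus\{1\}$ is an interval. We may also take the isomorphism to be an isometry. After composing with an automorphism pulled back from $B$, it is the identity over $B\times\{1\}$.

It then gives a map $p^{-1}(B\smallsetminus\mathring D)\times S^1\to M$ that covers $\mu$ and preserves north poles. Extend this over $N(B)\times S^1$ by $(N(b),t)\mapsto N(\mu(b,t))$. We obtain a self-homotopy, with trace $g$, of the inclusion of $p^{-1}(B\smallsetminus\mathring D)\cup N(B)$.

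The manifold $M$ is obtained from this subspace by attaching one $d$-cell, so the subspace is a deformation retract of $M$ minus a point. Finally, $w(g)=1$ because $g\in G(B)$ and $V$ is oriented.
\end{proof}

\subsection{An example in dimension six}

For a rank two Hermitian bundle $E$, let $\ad E$ be the associated $SO(3)$-bundle. For line bundles, $\ad(L_1\oplus L_2)\cong(L_1\otimes L_2^{-1})\oplus\R$. We compare $SO(3)$-bundles on a $4$-complex through their lifts to $U(2)$, in the spirit of Dold and Whitney \cite{DW}. The invariant we need must survive passage to spherical fibrations.

Let $SG(4)$ be the monoid of degree one self-maps of $S^3$. Let $\mathcal Z$ be the homotopy pullback of
\[
BSG(4)\xrightarrow{\ w_2\ }K(\Z/2,2)\longleftarrow K(\Z,2).
\]
The projection $\mathcal Z\to BSG(4)$ is a principal $K(\Z,2)$-fibration. Acting on a lift by a class $v$ changes its $K(\Z,2)$-component by $2v$. Since $w_2(\ad E)\equiv c_1(E)\pmod 2$, the fibration $S(\ad E\oplus\R)$ and the class $c_1(E)$ define a map $\zeta\colon BU(2)\to\mathcal Z$.

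\begin{lem}\label{l:q}
There is a class $q\in H^4(\mathcal Z;\Z/2)$ that is non-zero on the image under $\zeta$ of a generator of $\pi_4(BU(2))$.
\end{lem}

\begin{proof}
Quaternion multiplication splits the evaluation fibration $SG(4)\to S^3$. So $\pi_j(SG(4))\cong\pi_j(S^3)\oplus\pi_{j+3}(S^3)$ for $j\geq1$. Hence $\mathcal Z$ is simply connected, with
\[
\pi_2(\mathcal Z)=\Z,\qquad\pi_3(\mathcal Z)=\Z/2,\qquad\pi_4(\mathcal Z)=\Z\oplus\Z/12 .
\]
The homomorphism $J\colon\pi_3(SO(3))\to\pi_6(S^3)=\Z/12$ is classically known to be onto (see \cite{Tod} for these groups). Thus a generator of $\pi_4(BU(2))\cong\pi_3(SO(3))$ maps to a generator of the summand $\Z/12$. Let $\rho\colon\pi_4(\mathcal Z)\to\Z/12\to\Z/2$ be projection followed by reduction. It is non-zero on this generator, and it vanishes on all elements of order two.

The map $\mathcal Z\to K(\Z,2)$ has a section, given by $L\mapsto\zeta(L\oplus\mathbb C)$. The third Postnikov stage is therefore $\mathcal Z_3\simeq K(\Z,2)\times K(\Z/2,3)$. The integral homology groups of $K(\Z/2,3)$ in degrees $3,4,5$ are $\Z/2,0,\Z/2$. So $H_4(\mathcal Z_3)=\Z$ and $H_5(\mathcal Z_3)=(\Z/2)^2$. The relative Hurewicz theorem gives an exact sequence
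\[
H_5(\mathcal Z_3)\longrightarrow\pi_4(\mathcal Z)\longrightarrow H_4(\mathcal Z)\longrightarrow H_4(\mathcal Z_3)\longrightarrow0 .
\]
It shows that $\rho$ factors through the Hurewicz image, and that this image is a direct summand of $H_4(\mathcal Z)$. Extend $\rho$ to $H_4(\mathcal Z)$, and let $q$ be a class that induces the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}(a)]
Let $\mathbb K$ be the Klein bottle, the quotient of $\R^2$ by $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(x+1,-y)$. The circle $\R/2\Z$ acts on it by translating $x$. Put $B=\mathbb K\times S^1$, with the trivial action on the second factor.

We use the following integral cohomology classes:
\begin{itemize}
\item $\xi\in H^1(\mathbb K)=\Z$, represented by the coordinate $x\colon\mathbb K\to\R/\Z$;
\item the generator $\kappa$ of $H^2(\mathbb K)=\Z/2$;
\item generators $t$ and $s$ of $H^1$ of the second factor of $B$ and of the acting circle, respectively.
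\end{itemize}
We omit $\pr^*$ from the notation for classes. By the K\"unneth theorem, $\kappa$ is the only non-zero torsion class in $H^2(Y)$, and $\kappa st$ generates $H^4(Y)=\Z/2$. We have $\mu^*\xi=\xi+2s$, $\mu^*t=t$ and $\mu^*\kappa=\kappa$.

Let $L\to B$ be the line bundle with first Chern class $c=\xi t+\kappa$, so that $\mu^*c=c+2st$. Take $V=L\oplus\R$. Then $M$ is an $S^3$-bundle over $B$ and has dimension six. Let $L_0\to Y$ be the line bundle with Chern class $st$, and put
\[
E_0=\pr^*L\oplus\mathbb C,\qquad E_1=(\pr^*L\otimes L_0)\oplus L_0^{-1}.
\]
Then $\ad E_0\cong\pr^*V$ and $\ad E_1\cong\mu^*V$. Both bundles $E_i$ have first Chern class $c$, while
\[
c_2(E_0)=0,\qquad c_2(E_1)=-(c+st)st=\kappa st\neq0 .
\]
Over a $3$-complex, $U(2)$-bundles are classified by $c_1$. So $E_0$ and $E_1$ are isomorphic away from a disc in $Y$, and Lemma \ref{l:bundle} gives $g\in K(M)$.

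Moreover, $E_1$ is obtained from $E_0$ by adding an element of $\pi_4(BU(2))=\Z$ on the top cell. The values of $c_2$ show that this element is odd. Let $\zeta_0,\zeta_1\colon Y\to\mathcal Z$ be the maps determined by $E_0$ and $E_1$. Lemma \ref{l:q} gives
\begin{equation}\label{eq:q}
\zeta_0^*q\neq\zeta_1^*q .
\end{equation}

Suppose that $g\in G(M)$, and let $\lambda\colon M\times S^1\to M$ be a self-homotopy of the identity with trace $g$. The maps $p\lambda$ and $\mu\circ(p\times\id)$ agree on $M\times\{1\}$ and on $\pi_1$. Since $B$ is aspherical, they are homotopic relative to $M\times\{1\}$. By homotopy lifting we may assume that $\lambda$ covers $\mu$.

Then $\lambda$ is a fibrewise map $\pr^*M\to\mu^*M$ over $Y$ that is the identity over $B\times\{1\}$. It is therefore an orientation-preserving fibre homotopy equivalence. So $\zeta_0$ and $\zeta_1$ become homotopic in $BSG(4)$, and $\zeta_1$ is obtained from $\zeta_0$ by the action of some $v\in H^2(Y)$.

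Their $K(\Z,2)$-components agree, so $2v=0$ and $v\in\{0,\kappa\}$. Both $\zeta_0$ and $v$ are pulled back from $B$, and hence so is $\zeta_1$, up to homotopy. As $B$ has dimension three, $\zeta_0^*q=\zeta_1^*q=0$. This contradicts \eqref{eq:q}.
\end{proof}

\subsection{Examples with trivial Gottlieb group}

Let $\Sigma=I^*\backslash S^3$ be the Poincar\'e homology sphere, where $I^*$ is the binary icosahedral group. The circle $\{e^{i\vartheta}\}/\pm1$ acts on it by right multiplication, with orbit class $g=-1\in I^*$.

Let $A$ be the product of a closed orientable surface of genus two and a closed orientable hyperbolic $3$-manifold. Put $B=\Sigma\times A$, with the trivial action on $A$. The $8$-manifold $B$ is stably parallelisable, and the centre of $\pi_1(B)$ is $\{1,g\}$. Let $c\colon B\to S^8$ be a map of degree one.

\begin{lem}\label{l:eta}
Let $\lambda\colon Y\to B$ be any self-homotopy of $\id_B$ with trace $g$. Then $c\lambda$ is homotopic to the map obtained from $c\circ\pr$ by adding the generator $\eta\in\pi_9(S^8)$ on the top cell.
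\end{lem}

\begin{proof}
We first reduce to $\lambda=\mu$. Since $A$ is aspherical, we may assume that the $A$-component of $\lambda$ is the projection. The framed preimage of a regular value $(x,a)$ is then determined by the map
\[
\lambda'\colon\Sigma\times\{a\}\times S^1\longrightarrow\Sigma .
\]
By the Pontryagin--Thom construction, the class of $c\lambda$ depends only on that of $c_\Sigma\lambda'$, where $c_\Sigma\colon\Sigma\to S^3$ has degree one.

Now $\lambda'$ and the circle action on $\Sigma$ have the same trace. Also $\pi_2(\Sigma)=0$ and $H^2(\Sigma;\pi_3(\Sigma))=0$. So the two maps differ, up to homotopy, only by an element of $\pi_4(\Sigma)\cong\pi_4(S^3)=\Z/2$ on the top cell. Composition with $c_\Sigma$ kills this element, because $S^3\to\Sigma\to S^3$ has degree $120$. Thus $c\lambda\simeq c\mu$.

Give $Y$ a product stable framing, using the left-invariant framing of $\Sigma$. The Pontryagin--Thom construction gives
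\[
[Y,S^8]\cong\Omega_1^{\mathrm{fr}}(Y)\cong H_1(Y)\oplus\Z/2 .
\]
The second coordinate is the framed bordism class in $\pi_1^s$, and adding $\eta$ on the top cell adds $(0,1)$.

The maps $c\mu$ and $c\circ\pr$ correspond to the circles $\mu^{-1}(b)$ and $\pr^{-1}(b)$. These are homologous, because $I^*$ is perfect. The diffeomorphism $(b',t)\mapsto(\mu(b',t),t)$ of $Y$ carries the first to the second, preserving their normal framings. Along the circle it changes the framing of $Y$ by the loop
\[
\mathrm{Ad}(e^{-i\vartheta}),\qquad 0\leq\vartheta\leq\pi ,
\]
which generates $\pi_1(SO(3))$. The two classes therefore differ by $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:examples}(b)]
Let $m=d-8\geq8$. Choose $\theta\colon S^8\to BSO(m)$ whose stable class generates $\pi_8(BSO)$, and let $V$ be classified by $\theta c$. Then $M$ is orientable and has dimension $d$. By Lemma \ref{l:eta}, $c\mu$ and $c\circ\pr$ are homotopic away from a disc. So $g\in K(M)$ by Lemma \ref{l:bundle}, and $K(M)=\{1,g\}$.

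Suppose that $g\in G(M)$, and let $\lambda\colon M\times S^1\to M$ be a self-homotopy of the identity with trace $g$. The map $(x,t)\mapsto(\lambda(x,t),t)$ is a homotopy equivalence of $M\times S^1$. By Atiyah's theorem \cite{Ati}, a homotopy equivalence of closed manifolds preserves the stable fibre homotopy type of the tangent bundle.

Stably, $TM$ is $p^*V$. Restrict to $N(B)\times S^1$ and put $\bar\lambda=p\lambda\circ(N\times\id)\colon Y\to B$. We find that $\bar\lambda^*V-\pr^*V$ is zero in $[Y,BG]$, where $BG$ classifies stable spherical fibrations.

By Lemma \ref{l:eta}, this difference is the pullback of $\theta\eta$ under the collapse map $Y\to S^9$. By Bott periodicity, $\theta\eta$ generates $\pi_9(BSO)=\Z/2$. Its image in $\pi_9(BG)$ is non-zero, because $J\colon\pi_8(SO)\to\pi_8^s$ is injective \cite[Theorem 1.1]{Ada}. Finally, $Y$ is stably parallelisable, so its top cell splits off stably. Since $BG$ is an infinite loop space, $\pi_9(BG)\to[Y,BG]$ is injective. The difference is therefore non-zero, a contradiction. Hence $G(M)=1$.
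\end{proof}

\end{document}
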